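# A noncommutative martingale convexity inequality without modular invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricard and Xu proved that $\|x\|_p^2\ge\|\mathcal E(x)\|_p^2+(p-1)\|x-\mathcal E(x)\|_p^2$ for $1<p\le2$, where $\mathcal E$ is the conditional expectation onto a subalgebra invariant under the modular group. We remove the invariance hypothesis and keep the optimal constant. For every weight preserving normal unital completely positive map $\gamma:\mathcal N\to\mathcal M$,
$$\|x\|_p^2\ge\|Tx\|_p^2+(p-1)\|x-RTx\|_p^2,\qquad x\in L_p(\mathcal M),$$
where $T$ is the generalized conditional expectation of $\gamma$ and $R$ is an explicit average of the modular rotations of $\gamma$. We also find the best constant for every other averaging measure. For $1<p<2$, exactly one measure gives $p-1$.

## 1. Introduction

Let $\phi$ be a faithful normal semifinite weight on a von Neumann algebra $\mathcal M$, with modular group $\sigma^\phi$. We write $L_p(\mathcal M)$ for the Haagerup $L_p$-space; see [13]. Throughout, $1<p\le2$ and $q$ is the conjugate index. Suppose that $\phi$ is semifinite on a subalgebra $\mathcal N$. By Takesaki's theorem [18], a $\phi$-preserving conditional expectation $\mathcal E$ onto $\mathcal N$ exists exactly when $\mathcal N$ is $\sigma^\phi$-invariant. Under this hypothesis, Ricard and Xu [15] extended the Ball–Carlen–Lieb inequality [2] to
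$$\|x\|_p^2\ge\|\mathcal E(x)\|_p^2+(p-1)\|x-\mathcal E(x)\|_p^2,\qquad x\in L_p(\mathcal M),\tag{1}$$
and proved the opposite inequality in $L_q(\mathcal M)$. Their constants are optimal.

We will show that (1) extends, with the same constant, to arbitrary $\mathcal N$ and even to completely positive maps. Let $\mathcal N$ be any von Neumann algebra with a faithful normal semifinite weight $\psi$. A *channel* is a normal unital completely positive map $\gamma:\mathcal N\to\mathcal M$ with $\phi\circ\gamma=\psi$. Let $D_\phi,D_\psi$ be the densities of the weights. For $1\le r<\infty$, the formula
$$\gamma_r\big(D_\psi^{1/2r}aD_\psi^{1/2r}\big)=D_\phi^{1/2r}\gamma(a)D_\phi^{1/2r},\qquad a\in\mathcal N_+,\ \psi(a)<\infty,$$
defines a positive contraction $\gamma_r:L_r(\mathcal N)\to L_r(\mathcal M)$ [6, Theorem 5.1 and Remark 5.6]. For a probability measure $\mu$ on $\mathbb R$, the map $\gamma^\mu=\int\sigma^\phi_{u/2}\circ\gamma\circ\sigma^\psi_{-u/2}\,d\mu(u)$ is again a channel. Put
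$$T=(\gamma_q)^*:L_p(\mathcal M)\to L_p(\mathcal N),\qquad R_\mu=(\gamma^\mu)_p:L_p(\mathcal N)\to L_p(\mathcal M).$$
The map $T$ is the $L_p$-extension of the generalized conditional expectation of Accardi–Cecchini [1] and Petz [12]. Finally, let $\mu_2=\delta_0$ and
$$d\mu_p(u)=\frac{q\sin\pi(p-1)}{2\big(\cosh p\pi u+\cos\pi(p-1)\big)}\,du,\qquad1<p<2.$$

**Theorem 1.** *Let $\gamma$ be a channel, $1<p\le2$ and $R=R_{\mu_p}$. Then*
$$\|x\|_p^2\ge\|Tx\|_p^2+(p-1)\|x-RTx\|_p^2,\qquad x\in L_p(\mathcal M).\tag{2}$$
*Moreover, if $z\in L_q(\mathcal N)$, $w\in L_q(\mathcal M)$ and $R^*w=0$, then*
$$\|\gamma_q(z)+w\|_q^2\le\|z\|_q^2+(q-1)\|w\|_q^2.\tag{3}$$

If $\gamma$ is the inclusion of an invariant subalgebra, then $T=\mathcal E$ and $R$ is the inclusion of $L_p(\mathcal N)$. So (2) is (1), and (3) with $z=\mathcal E(x)$ and $w=x-\mathcal E(x)$ is its $L_q$ counterpart. Thus Theorem 1 contains the main theorem of [15] for all indices.

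Without invariance, both the averaging and the choice of $\mu_p$ are forced. To state this, let
$$P_0(t)=\frac{\sin(\pi/q)}{2(\cosh\pi t-\cos(\pi/q))},\qquad P_1(t)=\frac{\sin(\pi/q)}{2(\cosh\pi t+\cos(\pi/q))},$$
and define, with $1/\infty=0$,
$$c_p(\mu)=\Big(\frac1p+\int_{\mathbb R}\frac{(\mu*P_0)^2}{P_1}\,dt\Big)^{-1}.$$

**Theorem 2.** *Let $1<p<2$ and let $\mu$ be a probability measure on $\mathbb R$. For every channel,*
$$\|x\|_p^2\ge\|Tx\|_p^2+c_p(\mu)\|x-R_\mu Tx\|_p^2,\qquad x\in L_p(\mathcal M).\tag{4}$$
*The constant $c_p(\mu)$ is best possible, even for inclusions of finite-dimensional algebras. We have $c_p(\mu)\le p-1$, with equality if and only if $\mu=\mu_p$. Without averaging, the constant is*
$$c_p(\delta_0)=\frac{\pi\sin^2(\pi/p)}{2\pi/p-\sin(2\pi/p)}.$$

The closest work on (1) since [15] that we know of is by Z. Xu and T. Zhang [20]. They obtain an equivalent tangent inequality and anchored martingale versions, still for conditional expectations.

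For general channels, (2) is a recovery theorem. The equality case $\|Tx\|_p=\|x\|_p$ was studied by Jenčová [8]. Gao and Wilde [5] gave recovery estimates in trace norm for sandwiched Rényi divergences, with constants depending on the states. The case $p=2$ of (2) is a Hilbert space fact, used for recovery by Gao, Li, Marvian and Rouzé [4]; see also [3]. Modular rotations, and the analytic family used below, come from the work of Wilde [19] and of Junge, Renner, Sutter, Wilde and Winter [10] on relative entropy. The averaging measure of [10] is the limit of $\mu_p$ as $p\to1$. Their theorem was developed further by Sutter, Berta and Tomamichel [17], and for von Neumann algebras in [7, 9].

The proofs in [2, 15, 20] differentiate the norm along a segment. This gives (1) because $\mathcal E(x)$ minimizes the norm on the line through $\mathcal E(x)$ and $x$, a property that $RTx$ lacks. Our argument does not use (1). We compare the loss of norm with the variance, for harmonic measure, of a Hilbert space valued analytic function on a strip. The main point is an exact formula for this variance as a weighted Fourier integral (Lemma 7). A suitable power of the weight is operator monotone, which allows us to interpolate with no loss in the constant (Lemma 9).

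The maps $T$ compose along a chain of subalgebras. Iterating (2) therefore gives a martingale inequality for filtrations that need not admit conditional expectations.

**Corollary 3.** *Let $(\mathcal M_n)_{n\ge0}$ be increasing von Neumann subalgebras of $\mathcal M$ on which $\phi$ is semifinite. Let $T_n$ be the map $T$ of $\mathcal M_n\subset\mathcal M$, and $R_n$ the map $R$ of $\mathcal M_{n-1}\subset\mathcal M_n$. Then*
$$\|x\|_p^2\ge\|T_0x\|_p^2+(p-1)\sum_{n\ge1}\|T_nx-R_nT_{n-1}x\|_p^2,\qquad x\in L_p(\mathcal M).$$

For a second consequence, let $\rho,\sigma$ be density matrices and $\Phi$ a completely positive trace preserving map, with $\sigma$ and $\Phi(\sigma)$ invertible. The sandwiched Rényi divergence is $D_p(\rho\|\sigma)=q\log\|x\|_p$, where $x=\sigma^{-1/2q}\rho\sigma^{-1/2q}$. Take $\gamma=\Phi^*$ and $\phi=\operatorname{Tr}(\sigma\,\cdot)$. Then (2), Hölder's inequality and $1-e^{-s}\le s$ give the following.

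**Corollary 4.** *With $\mathcal R=(\gamma^{\mu_p})_1$,*
$$D_p(\rho\|\sigma)-D_p(\Phi(\rho)\|\Phi(\sigma))\ge\frac p2\,e^{-2D_p(\rho\|\sigma)/q}\,\|\rho-\mathcal R\Phi(\rho)\|_1^2.$$

As $p\to1$, this becomes the bound with constant $1/2$ that follows from [17] and Pinsker's inequality.

Section 2 contains the proofs of the inequalities. Section 3 shows that $c_p(\mu)$ cannot be improved.

## 2. The proofs

For $p=2$ we have $R=T^*$, and Theorem 1 follows by expanding the squares. We fix $1<p<2$ from now on. Write $[x,w]=\operatorname{Re}\operatorname{tr}(x^*w)$ for the real duality between $L_p$ and $L_q$. If $y=u|y|$ is a polar decomposition in $L_p$, put $J(y)=u|y|^{p-1}$. The map $J:L_p\to L_q$ is a homeomorphism (see [14]). The inequalities of both theorems will follow from one estimate in two variables.

**Proposition 5.** *If $x\in L_p(\mathcal M)$, $y\in L_p(\mathcal N)$ and $\|y\|_p\le\|x\|_p$, then*
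$$c_p(\mu)\|x-R_\mu y\|_p^2\le2\Big(\frac{\|x\|_p+\|y\|_p}2\Big)^{2-p}\Big(\frac{\|x\|_p^p}p+\frac{\|y\|_p^p}q-[Tx,J(y)]\Big).\tag{5}$$

Set
$$\beta=\frac1p,\qquad\theta=\frac1q,\qquad\delta=\beta-\theta=\frac{2-p}p\in(0,1).$$
Let $\omega$ be the harmonic measure at $\theta$ of the strip $0<\operatorname{Re}z<1$. It has density $P_0(t)$ at $z=it$ and $P_1(t)$ at $z=1+it$. We use the classical formulas
$$\int P_0(t)e^{ikt}dt=\frac{\sinh\beta k}{\sinh k},\qquad\int P_1(t)e^{ikt}dt=\frac{\sinh\theta k}{\sinh k},\tag{6}$$
valid for any $\theta=1-\beta\in(0,1)$, and
$$\frac1{\cos(\pi z/2)}=\frac1\pi\int\frac{e^{kz}}{\cosh k}\,dk,\qquad|\operatorname{Re}z|<1.\tag{7}$$

Inner products are antilinear in the first variable. For a Hilbert space $\mathcal H$, let $\mathcal A(\mathcal H)$ be the space of entire $\mathcal H$-valued functions that are bounded on every vertical strip. For a function $v$ on the imaginary axis, put
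$$\widehat v(k)=(2\pi)^{-1/2}\int v(it)e^{-ikt}dt.$$
If $v$ is analytic and rapidly decreasing on $0\le\operatorname{Re}z\le a$, the transform of $v(a+\cdot)$ is $e^{ak}\widehat v(k)$. The weight that governs the proof is
$$m(k)=e^{\delta k}m_0(k),\qquad m_0(k)=\frac{\cosh2\beta k+\cos\pi\theta}{\cosh k}.$$
We write $\|v\|_m^2=\int m(k)\|\widehat v(k)\|^2dk$.

A positive function $\varphi$ on $(0,\infty)$ is operator monotone if and only if it continues analytically to the upper half-plane with nonnegative imaginary part. It then has the form
$$\varphi(K)=a+bK+\int_0^\infty\frac{LK}{L+K}\,d\nu(L)\tag{8}$$
with $a,b\ge0$ and a positive measure $\nu$ [16, Chapters 6 and 12]. In particular, it is increasing and concave.

**Lemma 6.**

(i) *There are positive operator monotone functions $f$ and $\varphi$ such that $m(k)=f(e^{2\beta k})^{2-p}=\varphi(e^{2k})^\delta$.*

(ii) *$m(k)\ge\max(1,e^{2\delta k})$.*

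(iii) *The even function $m_0$ is increasing on $[0,\infty)$.*

*Proof.* We have $m(k)=F(e^{2\beta k})$, where
$$F(r)=\frac{1-2r\cos\pi\beta+r^2}{1+r^p}.$$
On $0\le\arg r\le\pi$, the numerator and the denominator each have a single simple zero, at $e^{i\pi\beta}$. So $F$ is analytic and zero-free there, away from the origin. Choose $\log F$ real on the positive axis. Its imaginary part is bounded, because $F\to1$ at $0$ and $F/r^{2-p}\to1$ at infinity. At $r=-L<0$ the numerator is positive, so
$$\arg F(-L)=\arg\big(1+L^pe^{i\pi(2-p)}\big)\in[0,(2-p)\pi].$$
The maximum principle gives $0\le\arg F(r)\le(2-p)\arg r$ in the upper half-plane. Since $(2-p)\beta=\delta$, this proves (i) with $f=F^{1/(2-p)}$ and $\varphi(K)=F(K^\beta)^{1/\delta}$.

As $f$ is increasing and $f(0+)=1$, we have $m\ge1$. The relation $m(k)=e^{2\delta k}m(-k)$ then gives (ii).

For (iii), the function $m_0'(k)\cosh^2k$ vanishes at $0$ and has derivative
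$$\big(\delta(2+\delta)\cosh2\beta k-\cos\pi\theta\big)\cosh k.$$
This is positive, since $\cos\pi\theta=\sin(\pi\delta/2)\le2\delta$. ∎

For $\eta\in\mathcal A(\mathcal H)$, define two functions on the imaginary axis by
$$\eta_0(it)=\frac{\eta(it)}{\cos\frac\pi2(\beta+it)},\qquad\eta_1(it)=\frac{\eta(1+it)}{\cos\frac\pi2(\theta+it)}.$$

**Lemma 7.** *If $V$ is a self-adjoint unitary on $\mathcal H$ and $\eta\in\mathcal A(\mathcal H)$, then*
$$\int\frac{\|e^{\delta k}\widehat\eta_1-V\widehat\eta_0\|^2}{m}\,dk\le\frac4{\sin\pi\theta}\Big(\int\|\eta\|^2d\omega-\langle\eta(\theta),V\eta(\theta)\rangle\Big).\tag{9}$$
*Equality holds for $V=1$.*

*Proof.* We have
$$|\cos\tfrac\pi2(\beta+it)|^{-2}=\frac{4P_0(t)}{\sin\pi\theta},\qquad|\cos\tfrac\pi2(\theta+it)|^{-2}=\frac{4P_1(t)}{\sin\pi\theta}.$$
Hence Plancherel's theorem and Lemma 6(ii) give
$$\int\frac{\|\widehat\eta_0\|^2+e^{2\delta k}\|\widehat\eta_1\|^2}m\,dk\le\frac4{\sin\pi\theta}\int\|\eta\|^2d\omega.\tag{10}$$
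Splitting $\mathcal H$ into the eigenspaces of $V$, we may assume $V=\pm1$. The case $V=-1$ follows from the equality for $V=1$, (10) and the parallelogram law. It remains to prove that equality.

By (10), both sides are continuous in the norm of $L_2(\omega;\mathcal H)$. In that norm, $\eta$ is a limit of finite sums $\sum_je^{\ell_jz}\xi_j$ with $\ell_j$ real. Indeed, $e^{\varepsilon z^2}\eta\to\eta$ as $\varepsilon\to0$, and Fourier inversion writes $e^{\varepsilon z^2}\eta(z)=\int e^{\ell z}\xi(\ell)\,d\ell$ with $\xi$ continuous and $O(e^{-2|\ell|})$. So it suffices to check the polarized identity for the scalar functions $e^{\ell z}$ and $e^{\ell'z}$. By continuity, we may take $\ell,\ell'$ distinct and nonzero.

For $\eta=e^{\ell z}$, formula (7) gives
$$e^{\delta k}\widehat\eta_1(k)-\widehat\eta_0(k)=\sqrt{\frac2\pi}\;\frac{2e^{\beta k}\sinh\beta\ell}{\cosh(k-\ell)}.$$
Put $s=\ell+\ell'$ and $d=\ell-\ell'$. In view of (6), we must show that
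$$\frac{2\sin\pi\theta}\pi\sinh\beta\ell\,\sinh\beta\ell'\;I=\frac{\sinh\beta d}{\sinh d}+e^s\frac{\sinh\theta d}{\sinh d}-e^{\theta s},\tag{11}$$
where
$$I=\int\frac{e^k\cosh k}{(\cosh2\beta k+\cos\pi\theta)\cosh(k-\ell)\cosh(k-\ell')}\,dk.$$
Observe that
$$\coth\beta\big(k-\tfrac{i\pi}2\big)-\coth\beta\big(k+\tfrac{i\pi}2\big)=\frac{2i\sin\pi\theta}{\cosh2\beta k+\cos\pi\theta}.$$
Thus $2i\sin(\pi\theta)I$ is the integral of
$$\frac{e^\zeta\sinh\zeta\,\coth\beta\zeta}{\sinh(\zeta-\ell)\sinh(\zeta-\ell')}$$
along $\operatorname{Im}\zeta=-\pi/2$, minus its integral along $\operatorname{Im}\zeta=\pi/2$, the two being truncated at the same real parts. Between these lines its only poles are $\ell$ and $\ell'$. It tends to $2e^s$ as $\operatorname{Re}\zeta\to+\infty$ and to $0$ as $\operatorname{Re}\zeta\to-\infty$. The residue theorem yields
$$\frac{\sin\pi\theta}\pi I=\frac{e^\ell\sinh\ell\coth\beta\ell-e^{\ell'}\sinh\ell'\coth\beta\ell'}{\sinh d}-e^s.$$
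By the addition formulas, the left side of (11) therefore equals
$$e^s\sinh\beta s-\frac{\sinh\beta d}{\sinh d}(e^s\cosh d-1)-e^s(\cosh\beta s-\cosh\beta d).$$
Since $\theta=1-\beta$, this is the right side of (11). ∎

We now introduce the scalar functions that encode $\mu$. Until the end of Lemma 10, $\mu$ has compact support. Put
$$G(z)=\int\frac{\cosh(\pi u/2)}{\cos\frac\pi2(z-iu)}\,d\mu(u),\qquad|\operatorname{Re}z|<1,$$
and, for $0\le\operatorname{Re}z\le\delta$,
$$h(z)=\tfrac12G(z+\theta),\qquad g(z)=\frac{h(z)}{\sin\frac\pi2(z+\theta)}.$$
These functions decay exponentially as $|\operatorname{Im}z|\to\infty$.

**Lemma 8.**

(i) *We have $\operatorname{Re}\int g(it)\,dt=1$. If $r\in\mathcal A(\mathbb C)$ satisfies $r(-\bar z)=\overline{r(z)}$, then*
$$\operatorname{Re}\int\overline{g(\delta+it)}\,r(\theta+it)\,dt=\int r(iu)\,d\mu(u).$$

(ii) *$\|h\|_m^2=\sin\pi\theta/(2c_p(\mu))$.*

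(iii) *For $0<s\le1$, we have $\|s^{pz/2}h\|_m^2\le\big(\frac{1+s}2\big)^{2-p}\|h\|_m^2$.*

*Proof.* We use the following consequence of the residue theorem twice. Let $\Psi$ be meromorphic and exponentially decaying on $|\operatorname{Re}z|\le a$, with $\Psi(-\bar z)=-\overline{\Psi(z)}$. Suppose its only possible singularity is a simple pole at a point $iu$. Then
$$\operatorname{Re}\int\Psi(a+it)\,dt=\pi\operatorname{Res}_{iu}\Psi.\tag{12}$$

(i) We can write
$$g(z)=\frac12\int\Big(\tan\frac\pi2(z+\theta-iu)+\cot\frac\pi2(z+\theta)\Big)d\mu(u).$$
Taking real parts gives
$$\operatorname{Re}g(it)=(\mu*P_1+P_0)(t),\qquad\operatorname{Re}g(\delta+it)=(\mu*P_0+P_1)(t).\tag{13}$$
This proves the first assertion. For $z=\theta+it$, we also have
$$\overline{g(\delta+it)}=\frac12\int\Big(\cot\frac\pi2(z-iu)+\tan\frac{\pi z}2\Big)d\mu(u).$$
Apply (12) with $a=\theta$ to $\frac12\big(\cot\frac\pi2(z-iu)+\tan\frac{\pi z}2\big)r(z)$, whose residue is $r(iu)/\pi$. Integration in $u$ gives the second assertion.

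(ii) Let $\chi(k)=\int\cosh(\pi u/2)e^{-iku}d\mu(u)$, so that $\chi(-k)=\overline{\chi(k)}$. By (7),
$$\widehat h(k)=\frac{e^{\theta k}\chi(k)}{\sqrt{2\pi}\cosh k},\qquad m|\widehat h|^2=\frac{e^km_0(k)|\chi(k)|^2}{2\pi\cosh^2k}.\tag{14}$$
The transform of $G(\beta+\cdot)$ is $2e^{\delta k}\widehat h$. Symmetrizing in $k$ and using Plancherel's theorem, we get, with $z=\beta+it$,
$$\|h\|_m^2=\frac1{2\pi}\int\frac{\cosh2\beta k+\cos\pi\theta}{\cosh^2k}|\chi|^2dk=\frac14\int\big(|G(z)|^2+\cos\pi\theta\,G(z)^2\big)dt.\tag{15}$$
Put $S=\sin(\pi z/2)$. Then
$$g(\delta+it)=\frac{G(z)}{2S},\qquad\frac1{P_1(t)}=\frac{4|S|^2}{\sin\pi\theta},\qquad\frac{\bar S}S=\cos\pi\theta+\sin\pi\theta\cot\frac{\pi z}2.$$
Since $2(\operatorname{Re}g)^2=|g|^2+\operatorname{Re}g^2$, it follows that
$$\int\frac{(\operatorname{Re}g(\delta+it))^2}{P_1(t)}\,dt=\frac{2\|h\|_m^2}{\sin\pi\theta}+\frac12\operatorname{Re}\int G(z)^2\cot\frac{\pi z}2\,dt.$$
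We have $G(0)=1$ and $G(-\bar z)=\overline{G(z)}$, so the last term equals $1$ by (12). By (13), the left side is
$$\int\frac{(\mu*P_0)^2}{P_1}\,dt+2\beta+\theta=\frac1{c_p(\mu)}+1.$$
This proves (ii).

(iii) Let $\ell=\frac p2\log s$. The left side is $\int m(k+\ell)|\widehat h(k)|^2dk$. With $r=e^{2\beta k}$, concavity of the function $f$ of Lemma 6 gives
$$\frac{m(k+\ell)}{m(k)}=\Big(\frac{f(rs)}{f(r)}\Big)^{2-p}\le\big(1-(1-s)\alpha(k)\big)^{2-p},$$
where
$$\alpha(k)=\frac{rf'(r)}{f(r)}=\frac12+\frac{m_0'(k)}{2\delta m_0(k)}\in[0,1].$$
By Lemma 6(iii),
$$\int\frac{e^km_0'(k)|\chi|^2}{\cosh^2k}\,dk=\int\frac{\sinh k\;m_0'(k)|\chi|^2}{\cosh^2k}\,dk\ge0.$$
So by (14), the mean of $\alpha$ for the probability measure proportional to $m|\widehat h|^2dk$ is at least $1/2$. Since $0<2-p<1$, Jensen's inequality finishes the proof. ∎

In the next two lemmas, $\mathcal B$ is a von Neumann algebra with a finite faithful normal trace $\tau$, acting on $\mathcal H$ by a unital $*$-representation. We are given $X\in\mathcal A(\mathcal H)$ and $B>0$ such that
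$$\langle X(it),aX(it)\rangle=\tau(a),\qquad\|X(1+it)\|^2\le B^p\qquad(a\in\mathcal B,\ t\in\mathbb R).\tag{16}$$
We also fix an invertible self-adjoint $w\in\mathcal B$ with $\|w\|_q=1$. The interpolation below is related to the one for left and right multiplications in [20, Lemma 2.2].

**Lemma 9.** *Assume $B=1$. Let $\rho\in\mathcal B$ be positive and invertible with $\tau(\rho)=1$, and put $Y(z)=\rho^{(\delta-z)/2}wX(z)$. Then $\|vY\|_m\le\|v\|_m$ for every scalar $v\in L_2(i\mathbb R)$.*

*Proof.* By density and Fatou's lemma, we may assume $\widehat v\in C_c^\infty(\mathbb R)$. Then $v$ is entire and rapidly decreasing on vertical strips.

First let $Z\in\mathcal A(\mathcal H)$ satisfy $\|Z\|\le1$ on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$. Write $K=e^{2k}$. We claim that for every $\varphi$ of the form (8),
$$\int\varphi(K)\|\widehat{vZ}\|^2dk\le\int\varphi(K)|\widehat v|^2dk.\tag{17}$$
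For $\varphi=1$ and $\varphi=K$, this is Plancherel's theorem on the two lines. For $\varphi=LK/(L+K)$, split $v=v_0+v_1$ with $\widehat v_0=K\widehat v/(L+K)$ and $\widehat v_1=L\widehat v/(L+K)$. The Cauchy–Schwarz inequality and the first two cases give
$$\int\frac{LK}{L+K}\|\widehat{vZ}\|^2\le\int\big(L\|\widehat{v_0Z}\|^2+K\|\widehat{v_1Z}\|^2\big)\le\int\big(L|\widehat v_0|^2+K|\widehat v_1|^2\big)=\int\frac{LK}{L+K}|\widehat v|^2.$$
Integration in $L$ proves the claim. By Lemma 6(i), it applies to $\varphi(K)=m(k)^{1/\delta}$.

For $0\le\operatorname{Re}\lambda\le1$, set
$$w_\lambda=\operatorname{sgn}(w)|w|^{q(1-\lambda)/2},\qquad Y_\lambda(z)=\rho^{(\lambda-z)/2}w_\lambda X(z),\qquad\widehat{v^\lambda}=m^{(\delta-\lambda)/2\delta}\,\widehat v.$$
Then $Y_\delta=Y$ and $v^\delta=v$. Take a compactly supported unit vector $\zeta\in L_2(\mathbb R;\mathcal H)$. The function
$$\Theta(\lambda)=\int m^{\lambda/2\delta}\big\langle\zeta,\widehat{v^\lambda Y_\lambda}\big\rangle\,dk$$
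is bounded and analytic on the closed strip.

If $\operatorname{Re}\lambda=0$, then $\|Y_\lambda(it)\|^2=\tau(|w|^q)=1$. Hence $|\Theta(\lambda)|\le\|v^\lambda\|_{L_2}=\|v\|_m$.

If $\operatorname{Re}\lambda=1$, then $w_\lambda$ is unitary. So $\|Y_\lambda(it)\|^2=\tau(w_\lambda^*\rho w_\lambda)=1$ and $\|Y_\lambda(1+it)\|\le1$. By (17),
$$|\Theta(\lambda)|^2\le\int m^{1/\delta}|\widehat{v^\lambda}|^2dk=\|v\|_m^2.$$

The three lines theorem gives $|\Theta(\delta)|\le\|v\|_m$. We conclude by taking the supremum over $\zeta$. ∎

**Lemma 10.** *Let $U$ be a self-adjoint unitary on $\mathcal H$ commuting with $\mathcal B$. Let $x\in\mathcal B$ be self-adjoint and invertible, with $A=\|x\|_p\ge B$. Put*
$$\Delta=\int\langle X(\beta+iu),wUX(\beta+iu)\rangle\,d\mu(u)-\tau(wx).$$
*Then*
$$c_p(\mu)\Delta^2\le2\Big(\frac{A+B}2\Big)^{2-p}\Big(\frac{A^p}p+\frac{B^p}q-\langle X(\theta),xUX(\theta)\rangle\Big).$$

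*Proof.* Let $\rho=|x|^p$ and $V=\operatorname{sgn}(x)U$. Define
$$\eta(z)=\rho^{(1-z)/2}X(z),\qquad Y(z)=\rho^{(\delta-z)/2}wX(z),\qquad r(z)=\langle X(\beta-\bar z),wUX(\beta+z)\rangle.$$
The function $r$ satisfies the hypotheses of Lemma 8(i). Using (16) and $(1+\delta)/2=\beta$, we find
$$\langle Y(\delta+it),U\eta(1+it)\rangle=r(\theta+it),\qquad\langle Y(it),UV\eta(it)\rangle=\tau(wx).$$
The conjugates of $\sin\frac\pi2(z+\theta)$ at $z=it$ and $z=\delta+it$ are the denominators of $\eta_0$ and $\eta_1$, respectively. Therefore Lemma 8(i) and Plancherel's theorem give
$$\begin{aligned}\Delta&=\operatorname{Re}\int\Big(\overline{g(\delta+it)}\,r(\theta+it)-\overline{g(it)}\,\tau(wx)\Big)dt\\&=\operatorname{Re}\int\Big(\big\langle(hY)(\delta+it),U\eta_1(it)\big\rangle-\big\langle(hY)(it),UV\eta_0(it)\big\rangle\Big)dt\\&=\operatorname{Re}\int\big\langle\widehat{hY},\,U(e^{\delta k}\widehat\eta_1-V\widehat\eta_0)\big\rangle\,dk.\end{aligned}$$
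Moreover, $\int\|\eta\|^2d\omega\le\beta A^p+\theta B^p$ and $\langle\eta(\theta),V\eta(\theta)\rangle=\langle X(\theta),xUX(\theta)\rangle$. By the Cauchy–Schwarz inequality and Lemma 7,
$$\Delta^2\le\frac{4\|hY\|_m^2}{\sin\pi\theta}\Big(\frac{A^p}p+\frac{B^p}q-\langle X(\theta),xUX(\theta)\rangle\Big).$$
Let $\widetilde Y$ be the function of Lemma 9 built from $A^{-p}\rho$ and $B^{-pz/2}X(z)$. Then $Y(z)=A^{1-p/2}(B/A)^{pz/2}\widetilde Y(z)$. Lemma 9 and Lemma 8(ii), (iii) yield
$$\|hY\|_m^2\le A^{2-p}\big\|(B/A)^{pz/2}h\big\|_m^2\le\Big(\frac{A+B}2\Big)^{2-p}\frac{\sin\pi\theta}{2c_p(\mu)}.$$
The last two displays prove the lemma. ∎

*Proof of Proposition 5.* By continuity, we may assume $0<\|y\|_p<\|x\|_p$. We may also assume that $\mu$ has compact support. Indeed, for the normalized restrictions of $\mu$ to $[-n,n]$, the maps $R$ converge to $R_\mu$ in norm, and the constants converge to $c_p(\mu)$ by monotone convergence.

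*Step 1.* Suppose that $\phi=\tau(d_\phi\,\cdot)$ and $\psi=\tau'(d_\psi\,\cdot)$, where $\tau,\tau'$ are faithful normal semifinite traces and $d_\phi,d_\psi$ are bounded with bounded inverses. We use the tracial $L_p$-spaces. Put
$$\Gamma_z(b)=d_\phi^{z/2}\,\gamma\big(d_\psi^{-z/2}\,b\,d_\psi^{-\bar z/2}\big)\,d_\phi^{\bar z/2},\qquad b\in\mathcal N.$$
On $\mathcal N\cap L_1(\mathcal N)$ we have
$$\gamma_q=\Gamma_\theta,\qquad R_\mu=\int\Gamma_{\beta+iu}\,d\mu(u),\qquad\tau\circ\Gamma_{1+it}=\tau'.$$
Also, $\Gamma_{it}(1)=1$.

As in [2, 15], we reduce to self-adjoint elements. Tensor $\gamma$ with the identity of $\mathbb M_2$, equipped with its normalized trace. Replacing $x$ by $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, and $y$ likewise, changes neither side of (5). It then suffices to bound $c_p(\mu)\,\tau\big(w(R_\mu y-x)\big)^2$ by the right side of (5), for self-adjoint $w$ with $\|w\|_q=1$.

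By spectral approximation, we may assume that $x,w$ are invertible elements of $\mathcal B=E\mathcal ME$ and that $y$ is an invertible element of $E'\mathcal NE'$, where $E,E'$ are projections of finite trace. For $\varepsilon>0$, let $y_\varepsilon=y+\varepsilon(1-E')$.

Since $\gamma$ is completely positive, the form
$$\langle a\otimes b,a'\otimes b'\rangle=\tau\big(a'\gamma(b'b^*)a^*\big)$$
is positive semidefinite on the algebraic tensor product $E\mathcal M\otimes\mathcal N$. Let $\mathcal H$ be the associated Hilbert space. The algebra $\mathcal B$ acts by left multiplication on the first factor. Right multiplication by $\operatorname{sgn}(y_\varepsilon)$ on the second factor is a self-adjoint unitary $U$ commuting with $\mathcal B$. Define $X\in\mathcal A(\mathcal H)$ by
$$X(z)=Ed_\phi^{z/2}\otimes d_\psi^{-z/2}|y_\varepsilon|^{pz/2}.$$
For $a\in\mathcal B$ and $j=0,1$,
$$\langle X(z),aU^jX(z)\rangle=\tau\Big(a\,\Gamma_z\big(\operatorname{sgn}(y_\varepsilon)^j|y_\varepsilon|^{p\operatorname{Re}z}\big)\Big).\tag{18}$$
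Hence (16) holds with
$$B^p=\|y\|_p^p+\varepsilon^p\|d_\phi\|\,\|d_\psi^{-1}\|\,\tau(E).$$
For small $\varepsilon$ we have $B\le\|x\|_p$, so Lemma 10 applies. As $\varepsilon\to0$, formula (18) shows that
$$\Delta\to\tau\big(w(R_\mu y-x)\big),\qquad\langle X(\theta),xUX(\theta)\rangle\to\tau\big(x\,\gamma_q(J(y))\big)=[Tx,J(y)].$$
This proves (5) in the present case.

*Step 2.* We use Haagerup's reduction theorem; see [6, Theorems 2.1 and 3.1] for states and [11] for arbitrary weights. Its construction provides an algebra $\widehat{\mathcal M}\supset\mathcal M$, a faithful normal conditional expectation $\mathcal E$ onto $\mathcal M$, and increasing subalgebras $\mathcal M_n\subset\widehat{\mathcal M}$. With $\widehat\phi=\phi\circ\mathcal E$, they have the following properties.

- Each $\mathcal M_n$ is the range of a $\widehat\phi$-preserving normal conditional expectation $\mathcal E_n$.
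- The restriction of $\widehat\phi$ to $\mathcal M_n$ has a bounded density with bounded inverse relative to a faithful normal semifinite trace.
- $\mathcal E_n\to\mathrm{Id}$ strongly on $L_p(\widehat{\mathcal M})$.

Let $\mathcal N_n,\mathcal F,\mathcal F_n$ be the corresponding objects for $(\mathcal N,\psi)$. Step 1 applies to the channel $\mathcal E_n\circ\gamma\circ\mathcal F:\mathcal N_n\to\mathcal M_n$. Weight preserving conditional expectations commute with the modular groups. So the maps associated with this channel are $\mathcal F_nT\mathcal E$ and $\mathcal E_nR_\mu\mathcal F$. Apply (5) to $\mathcal E_nx$ and $\mathcal F_ny$ for large $n$, and let $n\to\infty$. The continuity of $J$ gives (5) for $x$ and $y$. ∎

*Proof of Theorem 2, except for optimality.* Let $x\in L_p(\mathcal M)$ and $y\in L_p(\mathcal N)$ be unit vectors, and put $b=[Tx,J(y)]\in[-1,1]$. We claim that
$$c_p(\mu)\|x-bR_\mu y\|_p^2\le1-b^2.\tag{19}$$
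Changing $y$ into $-y$ if necessary, we may assume $b\ge0$. Apply (5) to $x$ and $by$. By concavity of $s^{p-1}$, the last factor in (5) is
$$\frac{1-b^p}p=\int_b^1s^{p-1}ds\le(1-b)\Big(\frac{1+b}2\Big)^{p-1}.$$
This gives (19). Choosing $y$ so that $Tx=\|Tx\|_p\,y$, we obtain (4).

Next, the Cauchy–Schwarz inequality gives
$$\beta^2=\Big(\int\mu*P_0\,dt\Big)^2\le\theta\int\frac{(\mu*P_0)^2}{P_1}\,dt.$$
Thus $1/c_p(\mu)\ge\beta+\beta^2/\theta=1/(p-1)$, with equality exactly when $\mu*P_0=(\beta/\theta)P_1$. By (6), this means
$$\int e^{iku}d\mu(u)=\frac{\beta\sinh\theta k}{\theta\sinh\beta k}.$$
The second formula in (6), with $p-1$ in place of $\theta$ and $t=pu$, shows that this is the transform of $\mu_p$. In particular, $\mu_p$ is a probability measure.

Finally, $\chi=1$ when $\mu=\delta_0$. The value of $c_p(\delta_0)$ follows from Lemma 8(ii), (15) and the beta integral $\int\cosh(2\beta k)\cosh^{-2}k\,dk=2\pi\beta/\sin\pi\beta$. ∎

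*Proof of Theorem 1.* Inequality (2) is (4) for $\mu=\mu_p$. For (3), write $z=\|z\|_qJ(y)$ with $\|y\|_p=1$. Let $x$ be a unit vector of $L_p(\mathcal M)$ and $b=[Tx,J(y)]$. Since $R^*w=0$, (19) gives
$$\begin{aligned}[x,\gamma_q(z)+w]&=b\|z\|_q+[x-bRy,w]\\&\le|b|\,\|z\|_q+\sqrt{(1-b^2)(q-1)}\,\|w\|_q\\&\le\big(\|z\|_q^2+(q-1)\|w\|_q^2\big)^{1/2}.\end{aligned}$$
Taking the supremum over $x$ proves (3). ∎

## 3. Optimality of the constants

We now complete the proof of Theorem 2. Suppose that (4) holds with a constant $c\ge0$ for all inclusions of finite-dimensional algebras. Put $Q=\mu*P_0$.

**Lemma 11.** *For every bounded continuous $f:\mathbb R\to\mathbb R$,*
$$c\Big(\int fQ\,dt\Big)^2\le\int f^2P_1\,dt-\Big(\int fP_1\,dt\Big)^2.\tag{20}$$

*Proof.* It is enough to treat real trigonometric polynomials
$$f(t)=\sum_{j\text{ odd}}f_je^{i\kappa jt},\qquad\kappa>0.$$
Indeed, any bounded continuous function is a bounded pointwise limit of these: cut it off, extend it antiperiodically with a large period, and take Fejér means.

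Let $\mathcal N=\mathbb M_n$ sit diagonally in $\mathcal M=\mathbb M_n\oplus\mathbb M_n$. We use the traces $\operatorname{Tr}$ and $\tau=\frac12(\operatorname{Tr}\oplus\operatorname{Tr})$. Let $D=\operatorname{diag}(e^{2\kappa j})_{1\le j\le n}$, and let $K=(f_{j-l})_{j,l}$, a Hermitian Toeplitz matrix. For small $\varepsilon$, set
$$D_\varepsilon=D^{1/2}(1+2\varepsilon K)D^{1/2},\qquad d_\phi=D_\varepsilon\oplus D_{-\varepsilon}.$$
The restriction of $\phi$ to $\mathcal N$ has density $D$. With $V_\varepsilon(z)=D_\varepsilon^{z/2}D^{-z/2}$, we have
$$\Gamma_z(b)=V_\varepsilon(z)bV_\varepsilon(z)^*\oplus V_{-\varepsilon}(z)bV_{-\varepsilon}(z)^*.$$

Fix $n$. The eigenvalues of $D$ are simple, so the eigenvalues and spectral projections of $D_\varepsilon$ are smooth in $\varepsilon$. The eigenvalues are also even in $\varepsilon$, because $\operatorname{diag}((-1)^j)$ conjugates $D_\varepsilon$ to $D_{-\varepsilon}$. Hence, uniformly on $0\le\operatorname{Re}z\le1$,
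$$V_\varepsilon=O(1),\qquad V_\varepsilon-V_{-\varepsilon}=O(\varepsilon),\qquad V_\varepsilon-1=O\big(\varepsilon(1+|z|)\big).\tag{21}$$
These bounds justify dominated convergence below. By the divided difference formula, $W(z)=\partial_\varepsilon V_\varepsilon(z)|_{\varepsilon=0}$ has zero diagonal and off-diagonal entries
$$W(z)_{jl}=f_{j-l}\,\frac{e^{\kappa(j-l)z}-1}{\sinh\kappa(j-l)}.$$

Let $\Pi$ be the projection onto $\xi=n^{-1/2}(1,\dots,1)$. Take $x=\Pi\oplus\Pi$ and $w=\Pi\oplus(-\Pi)$, so that $\|x\|_p=\|w\|_q=1$. Then
$$Tx=\frac12\sum_\pm V_{\pm\varepsilon}(\theta)^*\,\Pi\,V_{\pm\varepsilon}(\theta)=\Pi+O(\varepsilon^2).$$
On both boundary lines of the strip, $\frac12\sum_\pm\|V_{\pm\varepsilon}(z)\xi\|^2=1$. The Poisson formula therefore gives
$$1-\operatorname{Tr}(\Pi\,Tx)=\frac12\sum_\pm\int\big\|V_{\pm\varepsilon}(z)\xi-\langle\xi,V_{\pm\varepsilon}(\theta)\xi\rangle\xi\big\|^2d\omega(z)=\varepsilon^2a_n+o(\varepsilon^2),$$
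where $a_n=\int\|W(z)\xi-\langle\xi,W(\theta)\xi\rangle\xi\|^2d\omega(z)$. Since $\|Tx\|_p\ge\operatorname{Tr}(\Pi\,Tx)$,
$$\|x\|_p^2-\|Tx\|_p^2\le2\varepsilon^2a_n+o(\varepsilon^2).$$
On the other hand, $\tau(wx)=0$, so
$$\|x-R_\mu Tx\|_p\ge|\tau(wR_\mu\Pi)|-O(\varepsilon^2)=2|\varepsilon b_n|+o(\varepsilon),$$
where $b_n=\int\operatorname{Re}\langle\xi,W(\beta+iu)\xi\rangle\,d\mu(u)$. Letting $\varepsilon\to0$, we get $2cb_n^2\le a_n$.

We now let $n\to\infty$. All but a bounded number of rows of $W(z)$ have sum
$$\zeta(z)=\sum_{j\text{ odd}}f_j\,\frac{e^{\kappa jz}-1}{\sinh\kappa j}.$$
Thus $\|W(z)\xi-\zeta(z)\xi\|=O(n^{-1/2})$ uniformly on the strip. Moreover,
$$\operatorname{Re}\zeta(s+it)=\sum_{j\text{ odd}}f_je^{i\kappa jt}\,\frac{\sinh\kappa js}{\sinh\kappa j}.$$
This equals $0$ for $s=0$, $f(t)$ for $s=1$, and $(P_0*f)(t)$ for $s=\beta$. In particular, $b_n\to\int fQ\,dt$. Since $\int(\zeta-\zeta(\theta))^2d\omega=0$, the real and imaginary parts of $\zeta$ have the same variance. Hence
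$$a_n\to\int|\zeta-\zeta(\theta)|^2d\omega=2\int f^2P_1\,dt-2\Big(\int fP_1\,dt\Big)^2.$$
This proves (20). ∎

*End of the proof of Theorem 2.* Let $\Lambda=\int Q^2/P_1\,dt$. If $\Lambda<\infty$, truncation extends (20) to $f=1+Q/P_1$. For this function,
$$\int fQ\,dt=\beta+\Lambda,\qquad\int fP_1\,dt=1,\qquad\int f^2P_1\,dt=1+\beta+\Lambda.$$
So $c\le(\beta+\Lambda)^{-1}=c_p(\mu)$.

If $\Lambda=\infty$, take $f=\min(Q/P_1,L)$. Then $\int f^2P_1\le\int fQ$, so (20) gives $c\le(\int fQ)^{-1}$. This tends to $0=c_p(\mu)$ as $L\to\infty$. ∎
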